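\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.5ex}

\newcommand{\sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\scal}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Scalar curvature stability of the sphere]{Scalar curvature stability of the sphere without the spin condition}
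\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed oriented Riemannian manifold of dimension $n\geq3$ with scalar curvature at least $n(n-1)-\epsilon$, and suppose that it has a distance non-increasing map of degree at least $k\geq1$ to the unit sphere. We prove that, for small $\epsilon$, a hypersurface of small area cuts out of $M$ a union of $k$ disjoint domains, each almost isometric to almost all of the sphere. The manifold need not be spin, and no bound on its volume, diameter, topology or isoperimetric constant is assumed. This removes the spin condition from the solution of Gromov's spherical stability problem. In place of harmonic spinors, the proof uses graphs of prescribed mean curvature, first to regularize the map and then to separate its sheets.
\end{abstract}
\maketitle

\section{Introduction}

A rigidity theorem for scalar curvature raises two further questions. One is whether a spin hypothesis, if the proof uses it, is really needed. The other is whether a manifold that almost satisfies the hypotheses must be close to the model. Both are prominent in Gromov's lectures~\cite{Gromov}, and the basic test case for both is the round sphere. We write $h$ for the metric of the unit sphere $\sph^n$.

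\begin{theorem}[\cite{Llarull,CWXZ,WWXZ}]\label{thm:Llarull}
Let $(M,g)$ be a closed connected oriented Riemannian $n$-manifold with $\scal_g\geq n(n-1)$. Every smooth distance non-increasing map $F\colon(M,g)\to(\sph^n,h)$ of non-zero degree is an isometry.
\end{theorem}

Llarull~\cite{Llarull} proved this for spin manifolds. Cecchini, Wang, Xie and Zhu~\cite{CWXZ} removed the spin condition in dimension four. Wang, Wang, Xie and Zhu~\cite{WWXZ} recently removed it in all dimensions, building on~\cite{WWZ}.

Gromov's \emph{spherical stability problem} asks for the shape of $M$ when the curvature bound is relaxed to $\scal_g\geq n(n-1)-\epsilon$. The whole of $M$ need not be close to $\sph^n$, since wells and bubbles can be attached along thin necks; see~\cite{Sweeney}. The expected answer is that a nearly round sphere appears once these are cut off. Allen, Bryden and Kazaras~\cite{ABK} proved stability in dimension three under additional bounds, including one on the Cheeger constant. Hirsch and Zhang~\cite{HZ} solved the problem in all dimensions in the spin setting, by estimating twisted harmonic spinors. The non-spin proofs of Theorem~\ref{thm:Llarull} descend to lower-dimensional slices and give no comparable estimate on $M$. Our main result is stability for arbitrary oriented manifolds.

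\begin{thmx}\label{thm:main}
For all $n\geq3$, $k\geq1$ and $\delta>0$ there is $\epsilon=\epsilon(n,k,\delta)>0$ with the following property. Let $(M,g)$ be a closed connected oriented, possibly non-spin, Riemannian $n$-manifold with
\[
\scal_g\geq n(n-1)-\epsilon,
\]
and let $F\colon(M,g)\to(\sph^n,h)$ be a smooth distance non-increasing map with $|\deg F|\geq k$. Then there are a smooth map $\psi\colon M\to\sph^n$ within distance $\delta$ of $F$ and pairwise disjoint compact connected smooth domains $\Omega_1,\dots,\Omega_k\subset M$ such that, for every $i$,
\begin{enumerate}
\item $\psi|_{\Omega_i}$ is an embedding, and $(1-\delta)g\leq\psi^*h\leq(1+\delta)g$ on $\Omega_i$;
\item $\vol_h(\sph^n\setminus\psi(\Omega_i))\leq\delta$ and $\area_g(\partial\Omega_i)\leq\delta$;
\item $|d_g(p,p')-d_h(\psi(p),\psi(p'))|\leq\delta$ for all $p,p'\in\Omega_i$.
\end{enumerate}
\end{thmx}

Here $d_g$ is the distance in $M$. Thus each $\Omega_i$ is close to $\sph^n$ in the measured Gromov--Hausdorff sense. If thin necks are forbidden, almost nothing has to be cut off.

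\begin{corx}\label{cor:Cheeger}
Fix $n\geq3$ and $c_0,\delta>0$. Let $M$ and $F$ be as in Theorem~\ref{thm:main} with $k=1$, and suppose that the Cheeger constant of $(M,g)$ is at least $c_0$. If $\epsilon$ is small in terms of $n,c_0,\delta$, then $\deg F=\pm1$, and $\Omega_1$ can be chosen with $\vol_g(M\setminus\Omega_1)\leq\delta$.
\end{corx}

Two limits of the result should be stated. We use a comparison theorem of~\cite{WWXZ} as an input, so we do not reprove Theorem~\ref{thm:Llarull}. Nor do we settle its sharp analogue for area non-increasing maps from non-spin manifolds, which~\cite{WWXZ} leaves open.

The main difficulty is the word ``embedding''. A map can be almost isometric, with small Hessian in $L^2$, and still resemble a covering branched along a set of codimension two, because such a set has zero capacity. The number of sheets is not bounded, and the branching can occur at any scale. For conformally flat manifolds, Schoen and Yau~\cite{SY88} obtained injectivity of the developing map from the positive mass theorem. We use instead the following principle: branching would allow us to enlarge the metric and gain scalar curvature, and a nearly extremal manifold leaves no room for a gain. The proof has three steps.
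\begin{enumerate}[label=\textup{(\arabic*)}]
\item We smooth $F$ by one implicit step of a heat flow, while enlarging the metric. This gives a map $\psi$ and a pointwise scalar curvature inequality which controls $\nabla d\psi$. The step plays the part that the coupled flow of Lee and Tam~\cite{LeeTam} plays in~\cite{CWXZ}.
\item At a very small scale we label the sheets of $\psi$ by signs. We carry the labels up to unit scale by a diffusion with drift, again enlarging the metric. Any mixing of the labels appears as a positive term in the inequality.
\item The comparison theorem of~\cite{WWXZ} gives a probability measure for which all the positive terms are small. This produces one almost complete sheet. We collapse that sheet, which changes the degree by one, and repeat.
\end{enumerate}
The identity behind the first two steps is a weighted form of the Schoen--Yau identity for Jang graphs~\cite{SY81}. Its use to enlarge a metric with the weighted volume fixed, including a coefficient that depends on the slope, appears in OpenAI's proof of Gromov's width conjecture~\cite{OpenAI}; see also~\cite{WangZhu}. The computation in the second step is modeled on that of Bakry and \'Emery~\cite{BE}. Stability up to the removal of a set with small boundary was established for the positive mass theorem in dimension three by Dong and Song~\cite{DongSong}.

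Section~\ref{sec:graphs} collects the tools. Sections~\ref{sec:Hessian}, \ref{sec:sheets} and~\ref{sec:stability} carry out the three steps in order.

\section{Graphs with prescribed mean curvature}\label{sec:graphs}

This section describes two ways to modify a weighted manifold, and the comparison theorem that limits what they can achieve.

Throughout, $M$ is closed, connected and oriented, of dimension $n\geq3$. Norms of tensors, including $|dF|$, are Hilbert--Schmidt norms. The letters $C,c$ denote positive constants depending only on $n$, and further dependence is shown by subscripts. We fix a smooth non-increasing function $\Theta\colon\R\to[0,1]$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$.

All measures on $M$ are smooth and positive. For $m=e^{-\phi}dV_g$, the \emph{weighted scalar curvature} of Perelman~\cite{Perelman} is
\[
S(g,m)=\scal_g+2\Delta\phi-|d\phi|^2.
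\]
We write $\dv$ for the divergence with respect to $m$, which does not involve $g$, and set $\Delta_m=\dv\nabla$. Then
\begin{equation}\label{eq:measure}
S(g,e^\upsilon m)=S(g,m)-2\Delta_m\upsilon-|d\upsilon|^2.
\end{equation}
Integration by parts shows that every measure $\mu=\rho\,dV_g$ satisfies
\begin{equation}\label{eq:integrated}
\int S(g,m)\,d\mu\leq\int S(g,\mu)\,d\mu=\int\bigl(\scal_g+|d\log\rho|^2\bigr)\,d\mu.
\end{equation}
A change of measure can absorb a divergence.

\begin{lemma}\label{lem:absorb}
For every smooth vector field $Z$ and every $r\in(0,1]$ there is a smooth function $\upsilon$ with
\[
S(g,e^\upsilon m)\geq S(g,m)-\dv Z-\frac{|Z|^2}{2r}+\frac{|d\upsilon|^2}{r}.
\]
\end{lemma}

\begin{proof}
The quadratic form of $-2r\Delta_m+\dv Z+|Z|^2/2r$ is $v\mapsto\frac1{2r}\int|2r\nabla v-vZ|^2dm$, which is non-negative. Let $v>0$ be a first eigenfunction, and use~\eqref{eq:measure} with $\upsilon=r\log v$.
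\end{proof}

Next we change the metric and keep the measure. Given smooth functions $u$ and $\sigma>0$, put
\begin{equation}\label{eq:graph}
W=\sqrt{1+\sigma^2|du|^2},\qquad X=\frac{\sigma\nabla u}{W},\qquad g'=g+\sigma^2du^2.
\end{equation}
Note that $|X|=\sigma|du|_{g'}<1$ and $g\leq g'\leq W^2g$. Define the smooth function $\cG$ by
\begin{equation}\label{eq:stretch}
S(g',m)=S(g,m)+\cG+(\dv X)^2+2X(\dv X).
\end{equation}

\begin{lemma}\label{lem:stretch}
With norms and derivatives taken in $g$, the following hold.
\begin{enumerate}
\item $|\cG-\tr((\nabla X)^2)|\leq C|X|^2|\nabla X|^2$ wherever $|X|\leq1/2$.
\item $\cG\geq\frac16|\nabla X|^2-3|X|^2|d\log\sigma|^2$.
\item If $W$ is a function of $t=|du|$ with $0\leq tW'/W\leq2$, then $\cG\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity it suffices to work where $du\neq0$. There we can write locally $g=N^2du^2+g_u$ and $m=m_u\,du$. Let $e$ be the unit normal of the level sets, $B$ their second fundamental form and $\nabla^\top$ their gradient. Put $\mathfrak a=\nabla_ee=-\nabla^\top\log N$ and $\mathcal P(Y)=(\dv Y)^2+2Y(\dv Y)$. Let $S_0$ and $\Delta_0$ be the weighted scalar curvature and Laplacian of a level set with density $e^{-\phi}$. With $\Ric_\phi=\Ric+\nabla^2\phi$, the Gauss equation and the variation of the weighted mean curvature $\dv e$ read
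\begin{gather*}
S(g,m)=S_0+2\Ric_\phi(e,e)-(\dv e)^2+|B|^2,\\
e(\dv e)=-N^{-1}\Delta_0N-|B|^2-\Ric_\phi(e,e).
\end{gather*}
Since $m_u$ has density $Ne^{-\phi}$, these and~\eqref{eq:measure} give
\[
S(g,m)=S(g_u,m_u)-|\mathfrak a|^2-|B|^2-\mathcal P(e).
\]
Passing to $g'$ replaces $N$ by $WN$ and leaves $g_u$ and $m_u$ unchanged. Put $s=|X|$, so that $X=se$ and $s^2+W^{-2}=1$. From $\mathcal P(Y)=2\dv(Y\dv Y)-(\dv Y)^2$ we get $\mathcal P(e)-\mathcal P(e/W)=\mathcal P(X)+W^2e(s)^2$. Hence
\[
\cG=W^2e(s)^2+s^2|B|^2+2\langle\mathfrak a,\nabla^\top\log W\rangle-|\nabla^\top\log W|^2.
\]
This gives (iii), because $\mathfrak a=\nabla^\top\log|du|$. Moreover $d\log W=W^2s\,ds$, and
\begin{gather*}
\tr((\nabla X)^2)=e(s)^2+s^2|B|^2+2s\langle\mathfrak a,\nabla s\rangle,\\
|\nabla X|^2=|ds|^2+s^2|B|^2+s^2|\mathfrak a|^2,
\end{gather*}
which gives (i). For (ii), put $\mathfrak c=\mathfrak a+\nabla^\top\log\sigma$. Then $\nabla^\top\log W=s^2\mathfrak c$ and $|\nabla^\top s|\leq s|\mathfrak c|$. So the last two terms of $\cG$ add up to at least $\frac12s^2|\mathfrak c|^2-2s^2|d\log\sigma|^2$, while $|\nabla^\top s|^2+s^2|\mathfrak a|^2\leq3s^2|\mathfrak c|^2+2s^2|d\log\sigma|^2$.
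\end{proof}

We will prescribe $\dv X$. In the next lemma $\sigma=\sigma(p,|du|)$ may depend on the slope. It is smooth, positive and non-decreasing in $|du|$, and independent of $|du|$ for small and for large values.

\begin{lemma}\label{lem:existence}
Let $f$ and $a>0$ be smooth functions on $M$. Let $\varrho\colon(-l,l)\to\R$, where $0<l\leq\infty$, be an increasing diffeomorphism with $\varrho(0)=0$. Let $\mathbf b$ be a compactly supported smooth function on $T^*M$ which vanishes on the zero section. Then
\[
\dv X=a\,\varrho(u-f)+\mathbf b(du)
\]
has a smooth solution with $|u-f|<l$ and $\max|u|\leq\max|f|$.
\end{lemma}

\begin{proof}
In this proof constants depend on all the data. Replace $f$ by $sf$, $s\in[0,1]$. For $s=0$ we have the solution $u=0$. The equation is elliptic, and its linearization is invertible because $a\varrho'>0$. The maximum principle for $u-sf$ bounds $\varrho(u-sf)$, and for $u$ it gives $\max|u|\leq\max|f|$. By the standard theory of quasilinear equations~\cite{GT}, it remains to bound $|du|$.

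Where $|du|$ is large, $\sigma$ is a function on $M$ and $\mathbf b(du)=0$. Consider the graph of $u$ in $(M\times\R,\,g+\sigma^2dt^2,\,m\,dt)$, with weighted Laplacian $\Delta_0$, normal $\mathbf n$ and second fundamental form $B$. Its weighted mean curvature $-\dv X$ is bounded, so $|\Delta_0t|\leq C$. Since $\partial_t$ preserves the metric and the measure, $v=\langle\partial_t,\mathbf n\rangle=\sigma/W$ satisfies
\[
\Delta_0v=-\bigl(|B|^2+\Ric_\phi(\mathbf n,\mathbf n)+X(\dv X)\bigr)v\leq Cv,
\]
where we used $X(u)\geq0$. If $|du|$ is large at a minimum of $\log v-Kt$, then $0\leq C+CK-K^2|X|^2/\sigma^2$ there. This is impossible for large $K$. So $W$ is bounded at that point, and therefore everywhere.
\end{proof}

The only deep input is the following theorem, in which $\|\cdot\|_{\tr}$ is the sum of the singular values.

\begin{theorem}[{\cite[Theorem~2.1]{WWXZ}}]\label{thm:WWXZ}
Let $Y$ be a complete oriented Riemannian $(n+1)$-manifold with compact boundary, and let $\Psi\colon\partial Y\to\sph^n$ be smooth. Suppose that, for some $\kappa>0$, the scalar curvature is at least $\kappa$ and the outward mean curvature of $\partial Y$ is at least $\|d\Psi\|_{\tr}+\kappa$. Then $\deg\Psi=0$.
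\end{theorem}

We use it in an integral form. The reduction is the one by which Listing's theorem is deduced in~\cite{WWXZ}.

\begin{lemma}\label{lem:comparison}
Let $\Psi\colon M\to\sph^n$ be smooth of non-zero degree. For every pair $(g,m)$ there is a probability measure $\mu=\rho\,dV_g$ with
\[
\int\Bigl(S(g,m)-(n-1)|d\Psi|^2+\frac{|d\log\rho|^2}{n-2}\Bigr)d\mu\leq0.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:integrated}, it is enough to show that the first eigenvalue of
\[
-\tfrac{4(n-1)}{n-2}\Delta+\scal_g-(n-1)|d\Psi|^2
\]
is not positive, and to take for $\rho$ the square of a normalized first eigenfunction. Suppose it is positive. After a conformal change, $\scal_g>(n-1)|d\Psi|^2$. Choose a smooth function $\beta>\sqrt n\,|d\Psi|\geq\|d\Psi\|_{\tr}$ and $\kappa>0$ with $\frac{n-1}n\beta^2+\kappa<\scal_g$.

Let $Y=M\times[0,\infty)$ and $a=4n/(n-1)$. Since $2\int_{\partial Y}\beta v^2=-4\int_Y\beta v\,\partial_tv$, the form
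\[
\int_Y\bigl(a|dv|^2+(\scal_g-\kappa)v^2\bigr)-2\int_{\partial Y}\beta v^2
\]
is coercive on $H^1(Y)$. So there is $v\in H^1(Y)$ with $-a\Delta v+\scal_gv=\kappa v$, whose outward derivative satisfies $\frac a2\partial_{\mathbf n}v=\beta v+1$. It is non-negative by coercivity, and smooth and bounded by elliptic estimates. Let $w=v+s$, where $0<s<1/\max\beta$. The metric $w^{4/(n-1)}(g+dt^2)$ is complete. Its scalar curvature is at least $\kappa w^{-4/(n-1)}$, and its boundary mean curvature is $w^{-2/(n-1)}(\beta v+1)/w>w^{-2/(n-1)}\beta$. This contradicts Theorem~\ref{thm:WWXZ}.
\end{proof}

\section{Hessian bounds for almost extremal maps}\label{sec:Hessian}

Here we replace $F$ by a map $\psi$ whose second derivatives are controlled by the scalar curvature. We write $\tilde h=\psi^*h$. The function $b_*$ below measures how far $\psi$ is from a local isometry.

\begin{proposition}\label{prop:Hessian}
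Let $\delta>0$ be small in terms of $n$, and $\gamma>0$ small in terms of $n,\delta$. Suppose that $\scal_g\geq n(n-1)-\gamma^{3/2}$ and that $F\colon(M,g)\to(\sph^n,h)$ is smooth and distance non-increasing. Then there are a metric $g_*\geq g$, a measure $m_*$, a smooth map $\psi\colon M\to\sph^n$, a smooth function $b_*\geq0$ and a function $D_*\geq0$ such that
\begin{enumerate}
\item $d_h(\psi,F)\leq C\sqrt\gamma$ and $|d\psi|_{g_*}\leq C$;
\item on $\{b_*\leq4\}$ we have $|\tilde h-g|+|g_*-g|\leq C\delta$ and
\[
|\nabla^{g_*}-\nabla^{\tilde h}|+|d\log(m_*/dV_{\tilde h})|+|db_*|\leq C_\delta D_*;
\]
\item $D_*\geq c\delta$ on $\{b_*\geq1/4\}$;
\item $S(g_*,m_*)-(n-1)|d\psi|^2_{g_*}\geq c\gamma D_*^2-C\gamma^{3/2}$.
\end{enumerate}
\end{proposition}

We first give the construction. Regard $F$ as a map to $\R^{n+1}$, and put $\tau=\gamma/(n-1)$, $m=dV_g$ and $g_0=g$. Fix a smooth function $\varsigma$ with $0\leq\varsigma'\leq1/32$, equal to zero on $[0,3]$ and to a positive constant on $[4,\infty)$. For $a=1,\dots,n+1$ in turn, apply Lemma~\ref{lem:existence} in the metric $g_{a-1}$, with $t_a=|du_a|_{g_{a-1}}$ and $\sigma^2=\gamma+\varsigma(t_a)$, to solve
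\[
\dv X_a=\sqrt\gamma\,H_a,\qquad H_a=\tau^{-1/2}\tan(\tau^{-1/2}\xi_a),\qquad\xi_a=u_a-F_a.
\]
Then set $g_a=g_{a-1}+\sigma^2du_a^2$. We have
\begin{equation}\label{eq:xi}
|\xi|\leq\min(C\sqrt\gamma,\tau|H|),\qquad|\xi-\tau H|\leq C\gamma^{3/2}|H|^2.
\end{equation}
Define $g_*=g_{n+1}$ and $\psi=u/|u|$. The term $\varsigma$ ensures $|du_a|_{g_a}=t_a/W_a\leq C$, so (i) holds.

Put $\beta_a=2\gamma^{-1/2}X_a(\xi_a)$. Since $dH_a=(\tau^{-1}+H_a^2)d\xi_a$, formula~\eqref{eq:stretch} gives
\begin{equation}\label{eq:sweep}
S(g_*,m)=\scal_g+\sum_a\bigl(\cG_a+\gamma(1+\beta_a)H_a^2+(n-1)\beta_a\bigr).
\end{equation}
Each $\cG_a$ is non-negative by Lemma~\ref{lem:stretch}(iii), because $t^3\varsigma'\leq2$. In the rest of this section, unmarked norms and derivatives refer to $g$. Let $U$ be the open set where all $t_a<3$, and put
\[
\Xi^2=n-|dF|^2+\sum_a\min\bigl(|d\xi_a|^2_{g_{a-1}},1\bigr),\qquad Q=|\nabla^2u+Fg|\,\one_U.
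\]
Outside $U$ we have $\Xi\geq1$. On $U$ we have $g_a=g+O(\gamma)$ and $\nabla g_a=O(\gamma|\nabla^2u|)$. By Lemma~\ref{lem:stretch}(i) and $F^*h\leq g$, it follows that on $U$
\begin{equation}\label{eq:onU}
\begin{gathered}
\sum_a\cG_a\geq(\gamma-C\gamma^2)|\nabla^2u|^2,\qquad|H|\leq C(1+Q),\\
|d\xi|+\Bigl|\sum_adu_a^2-g\Bigr|\leq C\Xi.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:two-bounds}
Let $Z=\sum_aF_a\nabla u_a$. The function $S(g_*,m)-(n-1)|d\psi|_{g_*}^2$ is bounded below by
\begin{align}
&\Xi^2+\tfrac14\gamma Q^2-C\gamma&&\text{on }M,\label{eq:crude}\\
&\Xi^2+\tfrac14\gamma Q^2-2\gamma\dv Z-C\gamma^{3/2}&&\text{on }U.\label{eq:fine}
\end{align}
\end{lemma}

\begin{proof}
If $t_a\leq3$, then $W_a\beta_a=2\langle du_a,d\xi_a\rangle=t_a^2-|dF_a|^2+|d\xi_a|^2$, computed in $g_{a-1}$, and $W_a=1+O(\gamma)$. If $t_a\geq3$, then $t_a/W_a\geq2$ and $\beta_a\geq2(t_a/W_a)(t_a-1)\geq(t_a/W_a)^2+1$. In both cases $\beta_a\geq-1/2$ and
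\[
\beta_a\geq|du_a|_{g_*}^2-|dF_a|^2+\min\bigl(|d\xi_a|^2_{g_{a-1}},1\bigr)-C\gamma.
\]
Also $|d\psi|_{g_*}^2\leq|u|^{-2}|du|_{g_*}^2\leq|du|_{g_*}^2+C\gamma|H|$ by~\eqref{eq:xi}. Substituting in~\eqref{eq:sweep} and using~\eqref{eq:onU} gives~\eqref{eq:crude}.

On $U$ we keep the terms of order $\gamma$. Let $\mathcal O$ denote any quantity bounded by $C\gamma\Xi(1+Q)+C\gamma^{3/2}(1+Q^2)$. We have $\beta_a=O(\Xi)$ and
\[
\sum_a\beta_a=|du|^2-|dF|^2+|d\xi|^2+\mathcal O.
\]
From $(H_a+nF_a)^2\geq0$ we get
\[
\gamma\sum_a(1+\beta_a)H_a^2\geq-2n\gamma\langle F,H\rangle-n^2\gamma+\mathcal O.
\]
Next, $|du|^2_{g_*}=|du|^2-n\gamma+\mathcal O$ and $|u|^{-2}=1-2\tau\langle F,H\rangle+\mathcal O$, so
\[
(n-1)|d\psi|_{g_*}^2\leq(n-1)|du|^2-n(n-1)\gamma-2n\gamma\langle F,H\rangle+\mathcal O.
\]
The terms with $\langle F,H\rangle$ cancel, and~\eqref{eq:sweep} yields
\[
S(g_*,m)-(n-1)|d\psi|_{g_*}^2\geq(n-1)\Xi^2+\gamma\bigl(|\nabla^2u|^2-n\bigr)+\mathcal O.
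\]
Finally $|\nabla^2u|^2-n=Q^2-2\langle F,\Delta u\rangle-2n=Q^2-2\dv Z+O(\Xi)$. Young's inequality gives~\eqref{eq:fine}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Hessian}]
Put $b_*=\delta^{-2}\bigl(|\tilde h-g|^2+\bigl|d|u|\bigr|^2\bigr)$. Since
\[
\sum_adu_a^2=|u|^2\tilde h+(d|u|)^2,
\]
the set $\{b_*\leq4\}$ lies in $U$. On $U$ we have $\langle F,du\rangle=\langle F,d\xi\rangle=O(\Xi)$ and $\nabla^2u=-Fg+O(Q)$. Hence $\tilde h-g$ and $d|u|$ are $O(\Xi+\sqrt\gamma)$ there, and their covariant derivatives are $O(Q+\Xi+\sqrt\gamma)$. In particular, $\Xi\geq c\delta$ wherever $b_*\geq1/4$.

Let $\chi=\Theta(b_*)$, and add $\chi$ times~\eqref{eq:fine} to $1-\chi$ times~\eqref{eq:crude}. The errors $C\gamma(1-\chi)$ and $2\gamma|Z(\chi)|\leq C_\delta\gamma(1+Q)$ occur only where $\Xi\geq c\delta$, so they can be absorbed. We obtain
\[
S(g_*,m)-(n-1)|d\psi|_{g_*}^2\geq\tfrac12\Xi^2+\tfrac18\gamma Q^2-\dv(2\gamma\chi Z)-C\gamma^{3/2}.
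\]
Apply Lemma~\ref{lem:absorb} to $-2\gamma\chi Z$ with $r=1$, at a cost of $C\gamma^2$. The proposition follows with $m_*=e^\upsilon m$ and $D_*=\Xi+Q+|d\upsilon|_{g_*}+\sqrt\gamma$.
\end{proof}

\section{Drift diffusion and the separation of sheets}\label{sec:sheets}

We now construct functions that tell the sheets of $\psi$ apart, and show that their variation is also controlled by the scalar curvature. The scales are $r_j=r_1^j$, $j\geq0$, where $r_1\in(0,1)$ depends only on $n$ and is fixed below. For $K\geq2$, let $B_j(y)\subset\sph^n$ be the ball of radius $2\arctan(Kr_j)$ about $y$. For large $K$, the ball $B_0(y)$ is almost the whole sphere.

\begin{proposition}\label{prop:labels}
Let $\delta>0$ be small, $K\geq2$ and $\theta>0$. There are $\epsilon>0$ and $\eta_0\in(0,1/2n)$, depending only on $n,\delta,K,\theta$, with the following property. Suppose that $\scal_g\geq n(n-1)-\epsilon$ and that $F\colon(M,g)\to(\sph^n,h)$ is smooth and distance non-increasing. Then there are a pair $(\bar g,\bar m)$, a smooth map $\psi\colon M\to\sph^n$, a smooth function $\bar b\geq0$, and smooth maps $u_j^y$ from $M$ to Euclidean spaces, for $y\in\sph^n$ and $j\geq0$, such that, with $G=\{\bar b\leq1\}$,
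\begin{enumerate}
\item $d_h(\psi,F)\leq\delta$, and $|\tilde h-g|+|\bar g-g|\leq C\delta$ on $G$;
\item $u_j^y$ is piecewise constant in $y$ and equals a fixed map $u_\infty^y$ for large $j$, and $|u_\infty^y(p)-u_\infty^y(p')|\geq1$ for distinct $p,p'\in G\cap\psi^{-1}(y)$;
\item $S(\bar g,\bar m)-(n-1)|d\psi|_{\bar g}^2\geq\eta_0(\cW-\theta)$, where $\cW=1$ outside $G$ and, at $p\in G$,
\[
\cW=\one_{\{\bar b\geq1/2\}}+|d\bar b|^2+\sum_{j\geq0}r_j^{-n-\frac12}\int_{B_j(\psi(p))}\bigl(r_j^2|du_j^y|^2+|u_j^y-u_{j+1}^y|^2\bigr)dy.
\]
\end{enumerate}
\end{proposition}

We start from the output of Proposition~\ref{prop:Hessian}, with $\epsilon=\gamma^{3/2}$. The construction uses large constants $L,\Lambda,A$, chosen in this order and depending only on $n$, a large number $R\geq2K$, and a small number $\eta$.

\subsection*{Weights}
Fix $y\in\sph^n$ and $r\in(0,1]$. Let $x$ be the stereographic coordinate with $x(y)=0$, so that $h=4(1+|x|^2)^{-2}|dx|^2$. Fix a smooth non-decreasing function $\varpi$ with $\varpi(t)=t$ for $t\leq4$ which is constant for $t\geq5$. On $\sph^n$ define the smooth objects
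\begin{gather*}
q=R^2\varpi(|x|^2/R^2),\qquad\ell=\sqrt{r^2+q},\qquad\lambda=\frac{2\ell}{1+q},\\
\Gamma=r^{L+4-n}\ell^{-L},\qquad\zeta=d\log\ell.
\end{gather*}
The function $\lambda$ is the local length scale. With constants independent of $r,R,L$,
\begin{gather}
\lambda\leq2,\qquad\lambda|\zeta|+\lambda|d\log\lambda|+\lambda^2|\nabla\zeta|\leq C,\label{eq:scale}\\
\nabla\zeta+10|\zeta|^2h\geq\lambda^{-2}h\qquad\text{on }\{|x|\leq2R\}.\label{eq:convex}
\end{gather}
Indeed, on $\{|x|\leq2R\}$ put $\hat h=\lambda^{-2}h=\ell^{-2}|dx|^2$ and $\beta=|x|^2/\ell^2$. In this metric $\hat\nabla\zeta=(1-\beta)\hat h$, $|\zeta|^2=\beta$ and $|d\log\lambda|\leq3\sqrt\beta$. So $\nabla\zeta-\hat\nabla\zeta$ lies between $-9\beta\hat h$ and $9\beta\hat h$, and both claims follow there. On the remaining cap,~\eqref{eq:scale} follows by scaling by $R$. For $L\geq n+5$ we also have
\begin{equation}\label{eq:mass}
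\begin{gathered}
\int_{\sph^n}\Gamma\lambda^{-2}\leq C_Lr^2,\qquad|r\partial_r\log(\Gamma\lambda^{-2})|\leq C_L,\\
\Gamma\lambda^{-4}\leq C_L\,r/R\quad\text{on }\{|x|\geq R\}.
\end{gathered}
\end{equation}
We use the same letters for the pullbacks of these objects by $\psi$.

\subsection*{Initial labels}
By compactness there is $s_0>0$ such that every $p\in\{b_*\leq1\}$ has a neighborhood which $\psi$ maps diffeomorphically onto the ball $B(\psi(p),5s_0)$. Given $y$, consider the components of $\psi^{-1}(B(y,2s_0))$ that meet $\{b_*\leq1\}$. There are finitely many, say $N_y$, and each is mapped diffeomorphically onto $B(y,2s_0)$. Fix a cutoff function supported in this ball, equal to $1$ on $B(y,s_0)$, with gradient at most $2/s_0$. For each of the $2^{N_y}$ choices of signs, let $f$ be plus or minus its pullback on these components, and zero elsewhere.

Take $J$ large, and then a fine finite partition of $\sph^n$ with a marked point in each cell. Both may depend on all the data. An \emph{index} $\iota$ consists of a marked point $y$ and a choice of signs for $y$. Let $\pi_\iota$ be $2^{-N_y}$ times the volume of the cell, and put $u_{\iota,j}=f$ for $j>J$. For $j\leq J$ put
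\[
\sigma^2=\eta\,\pi_\iota\,r_j^{-1/2}\,\Gamma,
\]
using the weights with center $y$ and $r=r_j$. These weights depend only on the distance to the center. So if the partition is fine enough,~\eqref{eq:mass} gives, for each $j\leq J$,
\begin{equation}\label{eq:total}
\sum_\iota\sigma^2\lambda^{-2}\leq C\eta\,r_j^{3/2}\qquad\text{on }M.
\end{equation}

\subsection*{The iteration}
Start with $(g_*,m_*,b_*)$. We perform one \emph{round} for each $j=J,\dots,0$, and each round has one \emph{step} for each index $\iota$, in any order. In describing and estimating a step, $(g,m,b)$ denotes the current triple. Put $f=u_{\iota,j+1}$. With the notation~\eqref{eq:graph}, use Lemma~\ref{lem:existence} to solve
\begin{equation}\label{eq:drift}
\dv X=V+\Bigl(\frac L2+10\Bigr)\Theta(b-3)\,\Theta(P-3)\,\zeta(X),
\end{equation}
where
\[
V=\Lambda\sigma\lambda^{-2}(u-f),\qquad P=A^{-2}\lambda^2|du|^2.
\]
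Then replace $g$ by $g'=g+\sigma^2du^2$ and $b$ by $b+\delta^{-1}\log W^2$.

At the end of the round, let $g^+$ and $b^+$ be the current metric and function. For each step of the round define
\[
\chi_i=\Theta(b^+-i)\,\Theta(P-i)\,\Theta(|x|^2/R^2-i)\quad(i=1,2),\qquad u_{\iota,j}=\chi_1u.
\]
Thus $|u|\leq1$ and $|u_{\iota,j}|\leq1$. Finally apply Lemma~\ref{lem:absorb} in $g^+$, with $r=r_j$, to
\[
Z_j=\sum_\iota10\chi_2|X|^2\zeta^\sharp,
\]
each term being formed in the metric of its own step. Replace $m$ by the resulting measure $e^{\upsilon_j}m$. Let $(\bar g,\bar m,\bar b)$ be the triple obtained after the last round.

The number of steps is not bounded, so we need control that does not depend on it. Define
\[
D=C_\delta\Bigl(D_*^2+\sum_{\text{steps}}|\nabla X|^2+\sum_jr_j^{-1}|d\upsilon_j|^2\Bigr)^{1/2},
\]
where each term is measured in the metric in which it was produced. If $C_\delta$ is large enough, then at every stage the following hold on $\{b\leq4\}$:
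\begin{equation}\label{eq:good}
|g-\tilde h|\leq C\delta,\qquad|\nabla^g-\nabla^{\tilde h}|+|d\log(m/dV_{\tilde h})|+|db|\leq D.
\end{equation}
Indeed, on this set the earlier steps satisfy $\sum|X|^2\leq\sum\log W^2\leq4\delta$, so $g_*\leq g\leq e^{4\delta}g_*$. Each of them adds $W^2X^\flat\otimes X^\flat$ to the metric, and so changes the connection and $\delta\,db$ by at most $C|X||\nabla X|$. Now use the Cauchy--Schwarz inequality, the bound $\sum r_j\leq C$, and Proposition~\ref{prop:Hessian}(ii).

For each step put $\cE=\lambda^{-2}|X|^2$. The next lemma is the main estimate. Its point is that the new label has a strictly larger coefficient than the old one.

\begin{lemma}\label{lem:step}
For suitable $L,\Lambda,A$ and all sufficiently small $\delta$ and $\eta$, every step satisfies
\begin{align*}
S(g',m)-S(g,m)\geq{}&c\bigl(|\nabla X|^2+V^2+\cE\bigr)+\dv\bigl(10\chi_2|X|^2\zeta^\sharp\bigr)\\
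&+\sigma^2\lambda^{-2}\bigl((\Lambda+\tfrac14)|du_{\iota,j}|_{g^+}^2-\Lambda|df|^2\bigr)\\
&-C\sigma^2\lambda^{-2}D^2-C\sigma^2\lambda^{-4}\one_{\{|x|\geq R\}}.
\end{align*}
\end{lemma}

\begin{proof}
In this proof we display the dependence of constants on $L,\Lambda,A$. Since $|d\psi|\leq C$ for every current metric, $|\zeta|+|d\log\lambda|\leq C/\lambda$ on all of $M$. Also $d\log\sigma=-\frac L2\zeta$. The identity $W^2|X|^2=A^2\sigma^2\lambda^{-2}P$ and~\eqref{eq:total} show that
\begin{equation}\label{eq:P}
\begin{aligned}
|X|^2&\leq4A^2\sigma^2\lambda^{-2}\leq C_{L,A}\,\eta&&\text{on }\{P\leq4\},\\
|X||dP|&\leq C_L\bigl(|\nabla X|+\sqrt\cE\bigr)&&\text{on }\{1\leq P\leq4\}.
\end{aligned}
\end{equation}
Write $z=\zeta(X)$. We have $2X(V)=\mathcal M-LVz-4VX(\log\lambda)$, where
\begin{equation}\label{eq:M}
\mathcal M=2\Lambda\sigma\lambda^{-2}X(u-f)\geq\frac{\Lambda\sigma^2}{\lambda^2W}\bigl(|du|^2-|df|^2\bigr)\geq\Lambda\cE-\Lambda\sigma^2\lambda^{-2}|df|^2.
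\end{equation}
We prove two lower bounds for $\mathcal R=S(g',m)-S(g,m)-\mathcal M$.

\smallskip\noindent\emph{A bound on all of $M$.}
The last term of~\eqref{eq:drift} is at most $C_L\sqrt\cE$ in absolute value, and is supported in $\{b\leq4,\,P\leq4\}$. By~\eqref{eq:scale}, \eqref{eq:good} and~\eqref{eq:P}, its derivative along $X$ is at most
\[
C_L\sqrt\cE\bigl(|\nabla X|+\sqrt\cE+A\sigma\lambda^{-1}D\bigr)
\]
in absolute value. So~\eqref{eq:stretch} and Lemma~\ref{lem:stretch}(ii) give
\begin{equation}\label{eq:R1}
\mathcal R\geq c\bigl(|\nabla X|^2+V^2\bigr)-C_L\cE-C_{L,A}\,\sigma^2\lambda^{-2}D^2.
\end{equation}

\smallskip\noindent\emph{A bound on the support of $\chi_2$.}
Near this set, $\dv X=V+(\frac L2+10)z$. Put $T=\nabla X^\flat+\frac L2\zeta\otimes X^\flat$. Then $T=\sigma W^{-1}\nabla^2u-d\log W\otimes X^\flat$, which is symmetric up to $O(|X|^2|\nabla X|)$. Up to errors bounded by $C_L|X|^2(|\nabla X|^2+\cE)$, we have
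\begin{align*}
\cG&=|T|^2-LT(\zeta^\sharp,X)+\tfrac14L^2z^2,\\
X(z)&=\nabla\zeta(X,X)+T(\zeta^\sharp,X)-\tfrac12Lz^2,\\
\dv(|X|^2\zeta^\sharp)&=2T(\zeta^\sharp,X)-L|\zeta|^2|X|^2+|X|^2\dv\zeta^\sharp,
\end{align*}
the first by Lemma~\ref{lem:stretch}(i). Inserting these in~\eqref{eq:stretch} gives, up to the same errors,
\begin{align*}
\mathcal R={}&|T|^2+(V+10z)^2-4VX(\log\lambda)+\dv(10|X|^2\zeta^\sharp)\\
&+L\bigl(\nabla\zeta(X,X)+10|\zeta|^2|X|^2\bigr)+20\nabla\zeta(X,X)-10|X|^2\dv\zeta^\sharp.
\end{align*}
By~\eqref{eq:scale}, \eqref{eq:convex} and~\eqref{eq:good}, the second line is at least
\[
\bigl(L(1-C\delta)-C\bigr)\cE-C_L\sqrt\cE\,|X|D.
\]
Moreover $(V+10z)^2-4VX(\log\lambda)\geq\frac14V^2-C\cE$, and $|\nabla X|^2\leq2|T|^2+C_L\cE$. The constants $C$ here do not depend on $L$. We fix $L$ large. For small $\delta$ and $\eta$, using~\eqref{eq:P}, we obtain
\begin{equation}\label{eq:R2}
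\mathcal R\geq c_L\bigl(|\nabla X|^2+V^2\bigr)+\cE+\dv(10|X|^2\zeta^\sharp)-C_{L,A}\,\sigma^2\lambda^{-2}D^2.
\end{equation}

\smallskip\noindent\emph{Combining the bounds.}
Add $\chi_2$ times~\eqref{eq:R2} to $1-\chi_2$ times~\eqref{eq:R1}. Moving $\chi_2$ inside the divergence costs at most $C_L\sqrt\cE(|\nabla X|+\sqrt\cE+A\sigma\lambda^{-1}D)$, and only where $\chi_2<1$. After Young's inequality and~\eqref{eq:M}, the coefficient of $\cE$ is at least $\Lambda+1$ where $\chi_2=1$, and at least $\Lambda-C_L$ elsewhere. Fix $\Lambda\geq C_L+1$. Since $\chi_1=0$ where $\chi_2<1$, the coefficient is everywhere at least $\frac12+(\Lambda+\frac12)\chi_1^2$.

Finally, $|u|\leq1$ and $\sigma^2\lambda^{-2}|du|^2_{g^+}\leq\cE$, so
\[
(\Lambda+\tfrac14)\sigma^2\lambda^{-2}|d(\chi_1u)|^2_{g^+}\leq(\Lambda+\tfrac12)\chi_1^2\cE+C\Lambda^2\sigma^2\lambda^{-2}|d\chi_1|^2.
\]
By~\eqref{eq:good} and~\eqref{eq:P}, the last term is at most
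\[
C_L\Lambda^2A^{-2}\bigl(|\nabla X|^2+\cE\bigr)+C\Lambda^2\sigma^2\bigl(\lambda^{-2}D^2+\lambda^{-4}\one_{\{|x|\geq R\}}\bigr).
\]
Its first part is absorbed once $A$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
By~\eqref{eq:mass}, we can fix $r_1$ so close to $1$ that $\sigma^2\lambda^{-2}$ grows by a factor of at most $1+\frac1{8\Lambda}$ from one round to the next. Sum Lemma~\ref{lem:step} over all steps, and include the changes of measure.

Since the metrics increase, the second lines telescope. They leave the terms $\frac18\sigma^2\lambda^{-2}|du_{\iota,j}|_{\bar g}^2$ and the loss from the initial labels. The differentials of the initial labels vanish over $B(y,s_0)$, so this loss is $O(\eta\,r_J^{L+3-n})$ as $J\to\infty$. We take $J$ so large that it is at most $\eta/R$.

The change of measure in round $j$ cancels $\dv Z_j$ and gains $r_j^{-1}|d\upsilon_j|^2$. By~\eqref{eq:total} and~\eqref{eq:P} it costs at most
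\[
Cr_j^{-1}\Bigl(\sum_\iota\chi_2|X|^2\Bigr)\Bigl(\sum_\iota\cE\Bigr)\leq C\eta\sum_\iota\cE,
\]
which is absorbed. By~\eqref{eq:mass} and~\eqref{eq:total}, the third lines cost at most $C\eta D^2+C\eta/R$ in total. On the other hand the gains, together with Proposition~\ref{prop:Hessian}(iv), include $c_\delta\gamma D^2$. So we take $\eta$ to be a small multiple of $\gamma$, depending on $n$ and $\delta$, and obtain
\begin{multline}\label{eq:sum}
S(\bar g,\bar m)-(n-1)|d\psi|^2_{\bar g}\\
\geq\eta D^2+c\sum_{\text{steps}}\bigl(\cE+V^2+\sigma^2\lambda^{-2}|du_{\iota,j}|^2_{\bar g}\bigr)-C\gamma^{3/2}-C\eta/R.
\end{multline}

For $y$ in the cell with marked point $y'$, let $u_j^y$ have the components $2^{-N_{y'}/2}u_{\iota,j}$, where $\iota$ runs over the choices of signs for $y'$. Distinct points of $G\cap\psi^{-1}(y)$ lie in different components, and their signs differ for half of the choices. This proves (ii), and (i) follows from Proposition~\ref{prop:Hessian} and~\eqref{eq:good}.

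It remains to compare~\eqref{eq:sum} with $\cW$. If $\bar b\geq1/2$, then either $b_*\geq1/4$, and $D\geq1$ if the constant in its definition is large, or $\sum\log W^2\geq\delta/4$, and $\sum\cE\geq c\delta$. On $G$ we have $|d\bar b|\leq D$. The terms of $\cW$ with $j>J$ vanish if $Kr_J$ and the cells are small compared with $s_0$. For $j\leq J$, only indices with $|x|\leq2Kr_j\leq R$ contribute, and for these
\[
\Gamma\lambda^{-2}\geq c_Kr_j^{2-n},\qquad\Gamma\lambda^{-4}\geq c_Kr_j^{-n}.
\]
At such a point of $G$ we have $\chi_1=1$ unless $P\geq1$, in which case $\cE\geq\sigma^2\lambda^{-4}$. Hence
\[
\sigma^2\lambda^{-4}|u_{\iota,j}-u_{\iota,j+1}|^2\leq C(V^2+\cE).
\]
The positive terms in~\eqref{eq:sum} are therefore at least $\eta_0\cW$, with $\eta_0=c_K\eta$ and $c_K$ independent of $R$. Choosing $R$ large and then $\gamma$ small makes the losses at most $\eta_0\theta$.
\end{proof}

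\section{Stability of the round sphere}\label{sec:stability}

To finish, we combine Proposition~\ref{prop:labels} with Lemma~\ref{lem:comparison}. We keep the notation of that proposition. On $G$ the metrics $g$, $\bar g$ and $\tilde h$ are comparable, and unmarked integrals over subsets of $G$ use $\tilde h$. For a function $v$ supported in $G$, let $\psi_*v$ be its sum over the fibers of $\psi$.

A Lipschitz function $\varphi\colon M\to[0,1]$ supported in $G$ is called a \emph{$\nu$-sheet} if
\[
\|1-\psi_*\varphi\|^2_{H^1(\sph^n)}\leq\nu
\]
and the restriction of $\psi$ to $\{\varphi>0\}$ is injective, is not onto, and has Jacobian of constant sign. The first lemma finds a sheet which nearly avoids a given set.

\begin{lemma}\label{lem:find}
Let $\theta\leq1/2$, let $E\subset M$ be measurable, and let $\mu=\rho\,dV_{\bar g}$ be a probability measure with
\begin{equation}\label{eq:mu}
\int\bigl(\cW+|d\log\rho|^2+\one_E\bigr)\,d\mu\leq\theta.
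\end{equation}
Then there is a $\nu$-sheet $\varphi$ with $\int_E\varphi\leq\nu$, where $\nu=C/K+C_K\theta$.
\end{lemma}

\begin{proof}
The set $G'=\{\bar b\leq1/2\}$ has $\mu(G')\geq1/2$. For $p\in G'$ and $y=\psi(p)$, put
\[
v_j^p=\Theta(\bar b)\,\Theta\bigl(|\log(\rho/\rho(p))|\bigr)\,\Theta\bigl(2|u_j^y-u_\infty^y(p)|\bigr)
\]
on the part of $G$ where the Jacobian of $\psi$ has the same sign as at $p$, and $v_j^p=0$ elsewhere. These functions are smooth. For fixed $j$ and $y$, at most one of them is non-zero at any point, by Proposition~\ref{prop:labels}(ii). Summing over $p\in G'\cap\psi^{-1}(y)$ therefore gives, on $G$,
\begin{gather*}
\sum_p\rho(p)v_0^p\leq C\rho,\qquad\sum_p\rho(p)|v_j^p-v_{j+1}^p|^2\leq C\rho\,|u_j^y-u_{j+1}^y|^2,\\
\sum_p\rho(p)|dv_j^p|^2\leq C\rho\bigl(|d\bar b|^2+|d\log\rho|^2+|du_j^y|^2\bigr).
\end{gather*}
Define
\[
\mathcal D(p)=\int_Ev_0^p+\sum_{j\geq0}r_j^{-n-\frac12}\int_{\psi^{-1}(B_j(y))}\bigl(r_j^2|dv_j^p|^2+|v_j^p-v_{j+1}^p|^2\bigr).
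\]
The area formula, Fubini's theorem and~\eqref{eq:mu} give $\int_{G'}\mathcal D\,d\mu\leq C_K\theta$. Fix $p\in G'$ with $\mathcal D(p)\leq C_K\theta$, and write $v_j=v_j^p$ and $B_j=B_j(y)$.

For $z\in\sph^n$, let $a_j(z)$ and $a_j'(z)$ be the largest and the second largest value of $v_j$ on $\psi^{-1}(z)$, counted with multiplicity and taken to be zero if absent. Both functions are Lipschitz, and each of them, say $\alpha_j$, satisfies
\[
|d\alpha_j|^2\leq\psi_*|dv_j|^2,\qquad|\alpha_j-\alpha_{j+1}|^2\leq\psi_*|v_j-v_{j+1}|^2.
\]
By the Poincar\'e inequality, the mean of $\alpha_j$ over $B_j$ differs from the mean of $\alpha_{j+1}$ over $B_{j+1}$ by at most $C_Kr_j^{1/4}\sqrt\theta$. These differences are summable. As $j\to\infty$, the means of $a_j$ tend to $1$ and those of $a'_j$ tend to $0$, because for large $j$ the function $v_j$ is independent of $j$, equals $1$ at $p$, and vanishes on the rest of $\psi^{-1}(y)$. Thus
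\[
\|a_0-1\|^2_{H^1(B_0)}+\|a_0'\|^2_{H^1(B_0)}\leq C_K\theta.
\]
Since $n\geq3$, there is a cutoff function $\vartheta$ supported in $B_0$ with $|d\vartheta|\leq CK$ and $\|1-\vartheta\|^2_{H^1}\leq C/K$. Put $\varphi=(\vartheta\circ\psi)\,(v_0-a_0'\circ\psi)_+$. This function is positive at no more than one point of each fiber. It satisfies $\psi_*\varphi=\vartheta(a_0-a_0')$ and $\varphi\leq v_0$, so it is the required sheet.
\end{proof}

The second lemma supplies a measure $\mu$ which avoids the sheets already found.

\begin{lemma}\label{lem:collapse}
Let $0\leq l<|\deg\psi|$, and let $\varphi_1,\dots,\varphi_l$ be $\nu$-sheets for which the sets $\{\varphi_i>0\}$ are disjoint. If $\nu$ is small in terms of $n$, then there are sets $E_i\subset\{\varphi_i>0\}$ with $\vol(\{\varphi_i>0\}\setminus E_i)\leq C\nu$, and a probability measure $\mu$ which satisfies~\eqref{eq:mu} for $E=\bigcup E_i$.
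\end{lemma}

\begin{proof}
Fix $i$, identify $\{\varphi_i>0\}$ with its image in $\sph^n$, and put $\bar\varphi=\psi_*\varphi_i$. Choose a compact set $\mathcal K$ with smooth boundary such that $\{\bar\varphi\leq1/4\}\subset\mathcal K\subset\{\bar\varphi\leq1/2\}$. It is not empty. Let $O$ be its complement.

For $T\geq1$, fix a smooth function $\Pi$ on $[0,1]$ with $0\leq\Pi'(s)\leq2s$, equal to $s^2$ near zero and constant for $s\geq e^{-2T}$. Let $w$ minimize $\int_{\sph^n}(|dw|^2+\Pi(w))$ among functions with values in $[0,1]$ which equal $1$ on $\mathcal K$. Then $2\Delta w=\Pi'(w)$ in $O$, and $w$ is smooth and positive on $\bar O$. Comparison with $\min(1,2-2\bar\varphi)$ shows that the minimum is at most $4\nu$. Put
\[
t=-\log w,\qquad E_i=\{t>2T\},\qquad\mathcal Z=\sph^n\setminus E_i.
\]
Then $\vol\mathcal Z\leq C_T\nu$ and $\Delta t\geq|dt|^2-\one_{E_i}$ in $O$.

For a smooth function $v$ on $\bar O$, write $I(v)=\int_O|dv|^2+\int_{E_i}v^2$. Multiply the last inequality by $v^2$ and integrate over $O$. The outward derivative of $t$ is non-positive, so we obtain
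\begin{equation}\label{eq:Hardy1}
\int_O|dt|^2v^2\leq4I(v).
\end{equation}
By the maximal inequality there is a point $y_0\in E_i$ such that $\mathcal Z$ has density at most $C_T\nu$ in every ball centered at $y_0$. Let $d_0$ be the distance to $y_0$. The H\"older and Sobolev inequalities on dyadic annuli, followed by Hardy's inequality, give $\int_{\mathcal Z}d_0^{-2}f^2\leq C_T\nu^{2/n}\|f\|^2_{H^1}$ for all $f\in H^1(\sph^n)$. For $f=\min(t,1)v$ we have $\|f\|^2_{H^1}\leq CI(v)+\int_{\mathcal Z}f^2$ by~\eqref{eq:Hardy1}. So for small $\nu$,
\begin{equation}\label{eq:Hardy2}
\int_{\{T\leq t\leq2T\}}d_0^{-2}v^2\leq C_T\nu^{2/n}I(v).
\end{equation}

Define $\Phi\colon\sph^n\to\sph^n$ by
\[
\Phi(z)=\exp_{-y_0}\bigl(\Theta(t(z)/T-1)\exp_{-y_0}^{-1}z\bigr).
\]
This map is constant on $E_i$, which contains $y_0$, and is the identity on $\{t\leq T\}$. It is smooth and null-homotopic, and $|d\Phi|\leq C(T^{-1}|dt|+d_0^{-1})$. Replace $\psi$ by $\Phi\circ\psi$ on $\{\varphi_i>0\}$. This changes the degree by $\pm1$. Doing so for each $i$ gives a smooth map $\Psi$ of non-zero degree.

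Apply Lemma~\ref{lem:comparison} to $\Psi$ and $(\bar g,\bar m)$, and use~\eqref{eq:Hardy1} and~\eqref{eq:Hardy2} on each sheet with $v=\sqrt\rho$. If $T=T(n)$ is large and $\nu$ is small, they give
\[
(n-1)\int\bigl(|d\Psi|^2-|d\psi|^2\bigr)d\mu\leq-\frac12\mu(E)+\frac1{2(n-2)}\int|d\log\rho|^2d\mu.
\]
With Proposition~\ref{prop:labels}(iii), it follows that
\[
\int\Bigl(\eta_0(\cW-\theta)+\frac{|d\log\rho|^2}{2(n-2)}+\frac12\one_E\Bigr)d\mu\leq0.
\]
Since $\eta_0<1/2n$, this implies~\eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat small $\delta$ and to prove the conclusions with $C\delta$ in place of $\delta$. Let $\nu$ be small in terms of $n,k,\delta$. Choose $K$ and then $\theta$ so that $C/K+C_K\theta\leq\nu$ in Lemma~\ref{lem:find}, and apply Proposition~\ref{prop:labels}. Note that $\deg\psi=\deg F$.

We construct $k$ sheets with disjoint positivity sets by induction. Suppose we have $l<k$ such $\nu'$-sheets $\varphi_i$, where $\nu'\geq\nu$. Lemmas~\ref{lem:collapse} and~\ref{lem:find} give a $\nu$-sheet $\varphi$ whose integral over $\bigcup\{\varphi_i>0\}$ is at most $C_k\nu'$. Then
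\[
(2\varphi_1-1)_+,\quad\dots,\quad(2\varphi_l-1)_+,\quad\Bigl(\varphi-2\sum_i\varphi_i\Bigr)_+
\]
are $C_k\nu'$-sheets with disjoint positivity sets. After $k$ steps, and after renaming $\nu$, we have $k$ such $\nu$-sheets with $\nu$ as small as we please.

Let $\varphi$ be one of them, and put $\bar\varphi=\psi_*\varphi$. Call a pair $(z,z')$ in $\sph^n$ \emph{bad} if $\bar\varphi$ vanishes somewhere on a great circle through $z$ and $z'$. For such a pair, either $\bar\varphi(z)\leq1/2$ or the integral of $|d\bar\varphi|$ over the circle is at least $1/2$. By rotational invariance, the bad pairs have measure at most $C\sqrt\nu$. So there is a compact set $\mathcal A\subset\{\bar\varphi\geq1/2\}$ with $\vol(\sph^n\setminus\mathcal A)\leq C\nu^{1/4}$ such that, for each $z\in\mathcal A$, the points $z'$ with $(z,z')$ bad have measure at most $\nu^{1/4}$.

Let $\hat{\mathcal A}$ be the preimage of $\mathcal A$ in $\{\varphi>0\}$. Given $z_1,z_2\in\mathcal A$, some point $z'$ within $C\nu^{1/4n}$ of $z_1$ forms a bad pair with neither. The broken geodesic from $z_1$ through $z'$ to $z_2$ lifts to $\{\varphi>0\}$. Hence
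\begin{equation}\label{eq:distance}
d_g(p,p')\leq d_h(\psi(p),\psi(p'))+C\delta+C\nu^{1/4n}\qquad\text{for }p,p'\in\hat{\mathcal A}.
\end{equation}

The function $\varphi'=\bigl(\varphi-\nu^{-1/8}d_g(\cdot,\hat{\mathcal A})\bigr)_+$ is at least $1/2$ on $\hat{\mathcal A}$, and $\int|d\varphi'|\leq C\nu^{1/8}$. Smooth it, and use the coarea formula and Sard's theorem to select a superlevel set $\Omega$ with smooth boundary such that
\[
\hat{\mathcal A}\subset\Omega\subset\{\varphi'>0\},\qquad\area_g(\partial\Omega)\leq C\nu^{1/8}.
\]
This set satisfies (i) and (ii). Each of its points is within $\nu^{1/8}$ of $\hat{\mathcal A}$. Since $F$ is distance non-increasing and $\delta$-close to $\psi$, inequality~\eqref{eq:distance} gives the upper bound for $d_g$ in (iii), and $F$ itself gives the lower bound. Finally, by the isoperimetric inequality on $\sph^n$, one component of $\psi(\Omega)$ has complement of volume at most $C\nu^{1/8}$. We replace $\Omega$ by the corresponding component. The domains obtained from the $k$ sheets are disjoint.
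\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Cheeger}]
Apply Theorem~\ref{thm:main} with a small $\delta'$ in place of $\delta$. One of $\Omega_1$ and $M\setminus\Omega_1$ has volume at most $\delta'/c_0$. It is the latter, because $|\vol_g(\Omega_1)-\vol(\sph^n)|\leq C\delta'$. Then $|\deg F|\vol(\sph^n)\leq\vol_g(M)<2\vol(\sph^n)$.
\end{proof}

\end{document}
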